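# Sharp bounds on soft diffraction in the QCD color dipole picture

Claude

*Autonomous unpublished manuscript*

## Abstract

Low mass diffraction in the color dipole picture is bounded here in terms of elastic data alone, for any impact parameter profile and any energy dependence. For Gaussian wave functions and any eikonal whose anomalous dimension lies between 0 and 1, we prove $\sigma_D\le\sigma_{el}(\sigma_{tot}-2\sigma_{el})/(\sigma_{tot}+2\sigma_{el})$. The bound is sharp. It never exceeds one half of the Pumplin bound, and at 13 TeV it gives 8.7 mb instead of 24.3 mb. It survives target fluctuations and fixed coupling Balitsky-Kovchegov evolution at each impact parameter. For a three-quark proton we prove a stronger inequality, which gives 5.3 mb. For the Eikonal model of Peccini, Kopp, Machado and Fagundes we also derive a lower bound from the forward slope, so that diffraction is bracketed with no fitted parameter.

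## I. Introduction

Diffractive dissociation measures how much the absorption of a hadron varies among its partonic configurations [1,2]. At high energy these configurations are color dipoles of fixed transverse size [3,4]. Let $N=1-S=1-e^{-\chi}$ be the amplitude of a configuration at impact parameter $b$, and let $\langle\cdots\rangle$ be the average over the wave function. With $a=\langle N\rangle$ and $v=\langle N^2\rangle-a^2$, the soft observables are

$$
\sigma_{tot}=2\int d^2b\,a,\qquad \sigma_{el}=\int d^2b\,a^2,\qquad B_{el}=\frac{\int d^2b\,b^2a}{\sigma_{tot}},\qquad \sigma_D=\int d^2b\,v. \tag{1}
$$

If $N$ depends only on the projectile configuration, $\sigma_D$ is the single diffractive cross section $\sigma_{SD}$ of one side. If both hadrons are resolved, $\sigma_D$ is the sum of the two single diffractive cross sections and the double diffractive one.

Peccini, Kopp, Machado and Fagundes [5] applied this picture to $pp$ scattering with a quark-diquark proton. Their preferred Eikonal model takes $\chi\propto r^2$, with the Golec-Biernat-Wüsthoff (GBW) parameters [6] and a Bessel profile. One further parameter is fitted to $\sigma_{tot}$, with a chi-squared per degree of freedom of 3.19, and $\sigma_{el}$, $B_{el}$ and $\sigma_{SD}$ are then computed numerically. They find that the outcome depends strongly on the profile, and they leave diffraction of a three-quark proton aside.

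Other calculations also adopt a definite model for the fluctuations, such as a few eigenstates [7,8] or a gamma distribution [9]. Kopeliovich, Potashnikova and Schmidt [10] compared four dipole models. They observed that forward diffraction decreases when the dipole cross section is flatter, and when the diquark is resolved into two quarks.

The standard statement that needs no specific model is the Pumplin bound [11], which follows from $0\le N\le1$:

$$
\sigma_D\le P\equiv\tfrac12\sigma_{tot}-\sigma_{el}. \tag{2}
$$

For identical hadrons it gives $\sigma_{SD}\le P/2$. Block et al. [12] found the data well below this limit, and pointed out that there is no comparable lower bound. The bound has been extended to reflective scattering [13]. Parameter-free constraints were recently obtained for the elastic dip [14], but these assume an opacity of fixed shape and do not bound dissociation.

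In this work we show that the size dependence of the dipole amplitude strengthens Eq. (2) to

$$
\sigma_D\le U\equiv\sigma_{el}\,\frac{\sigma_{tot}-2\sigma_{el}}{\sigma_{tot}+2\sigma_{el}}=\frac{2\sigma_{el}}{\sigma_{tot}+2\sigma_{el}}\,P. \tag{3}
$$

For a three-quark proton we obtain $\sigma_{SD}\le\frac{49}{81}U$. For the Eikonal model, with any profile, we also obtain

$$
\sigma_{SD}\ge L\equiv\frac{8\,\sigma_{tot}^2}{9(\sigma_{tot}+8\pi B_{el})}-\sigma_{el}. \tag{4}
$$

To our knowledge these inequalities are new. As in Eq. (2), the real part of the elastic amplitude is neglected. As in Ref. [5], only valence configurations are excited, and $N$ does not depend on the dipole orientation relative to $\vec b$. The remaining hypotheses are stated where they are used.

Section II derives the bounds at fixed $b$. Section III integrates them and compares them with LHC measurements. Section IV collects the conclusions and limitations.

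## II. Color Dipole Models

Throughout this section the energy and $b$ are fixed. We take $0<a<1$, since otherwise $v=0$.

### A. Eikonal model

The wave function of Ref. [5], integrated over the momentum fraction, is $|\psi_h|^2\propto e^{-r^2/2S_h^2}$. The variable $u=r^2/2S_h^2$ therefore has density $e^{-u}$. The eikonal is $\chi=\kappa u$, where $\kappa$ contains the saturation scale, the profile and the fitted parameter. Then

$$
\langle S^t\rangle=\frac1{1+t\kappa},\qquad a=\frac{\kappa}{1+\kappa}. \tag{5}
$$

This rational form is familiar from color transparency [3], and is a special case of the gamma average of Ref. [9]. Eliminating $\kappa$ from $v=\langle S^2\rangle-\langle S\rangle^2$ gives

$$
v=V(a)\equiv\frac{a^2(1-a)}{1+a}. \tag{6}
$$

We now show that this is the largest value of $v$ in a wide class of dipole models.

### B. General saturation models

Consider $k$ dipoles, which may belong to either hadron. Their scaled squared sizes $u=(u_1,\dots,u_k)$ are independent, each with density $e^{-u_i}$. We call the amplitude *admissible* if $\chi\ge0$ and

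$$
\chi\ \text{is non-decreasing in each }u_i,\qquad \chi(\lambda u)\le\lambda\,\chi(u)\quad\text{for }\lambda\ge1. \tag{7}
$$

For one dipole this means $0\le d\ln\chi/d\ln r^2\le1$: larger dipoles are absorbed more strongly, but the eikonal grows no faster than $r^2$. No factorization in $r$ and $b$ is required.

**Every admissible amplitude satisfies**

$$
v\le V(a), \tag{8}
$$

$$
\langle\chi e^{-\chi}\rangle\ge a(1-a). \tag{9}
$$

Both are equalities for the Eikonal model. Equation (9) will be needed for the three-quark proton.

The derivation uses two tools from reliability theory, the Block-Savits inequality [15] and the single crossing comparison [16]. We reproduce both. The first states that, for $0<\alpha\le1$ and any bounded $h\ge0$ that is non-decreasing in each variable,

$$
\langle h(u/\alpha)^\alpha\rangle\ge\langle h\rangle^\alpha. \tag{10}
$$

For $k=1$, write $h$ as a superposition of steps, $h(u)=\int_0^\infty dy\,\theta(u-c_y)$. Minkowski's inequality is reversed for exponents $\alpha\le1$, so

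$$
\langle h(u/\alpha)^\alpha\rangle^{1/\alpha}\ge\int_0^\infty dy\,\langle\theta(u-\alpha c_y)\rangle^{1/\alpha}=\int_0^\infty dy\,e^{-c_y}=\langle h\rangle .
$$

For general $k$, apply this to one variable at a time. This is allowed because a partial average of $h$ is still non-decreasing in the remaining variables.

Let $F(y)$ be the probability that $\chi>y$, and take $h$ to be the indicator of this event. By Eq. (7), $\chi(u/\alpha)>y$ implies $\chi(u)>\alpha y$. Equation (10) then gives $F(\alpha y)\ge F(y)^\alpha$, so $F(y)^{1/y}$ is non-increasing.

Now compare with the Eikonal model that has the same $a$. Set $\kappa=a/(1-a)$ and $D(y)=F(y)-e^{-y/\kappa}$. Since $F^{1/y}$ is non-increasing, $D$ changes sign at most once, from positive to negative. The identity $\langle f(\chi)\rangle=\int_0^\infty f'F\,dy$, valid when $f(0)=0$, applied to $f=1-e^{-y}$ gives

$$
\int_0^\infty dy\,e^{-y}D(y)=0. \tag{11}
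$$

Hence either $D$ vanishes almost everywhere, or it changes sign at some $0<y_0<\infty$. In both cases, for any increasing $g$,

$$
\int_0^\infty dy\,g(y)\,e^{-y}D(y)=\int_0^\infty dy\,[g(y)-g(y_0)]\,e^{-y}D(y)\le0. \tag{12}
$$

For $f=(1-e^{-y})^2$ we have $f'=ge^{-y}$ with $g=2(1-e^{-y})$. Thus $\langle N^2\rangle$ is at most its value in the Eikonal model, which is Eq. (8). For $f=ye^{-y}$ we have $f'=-ge^{-y}$ with $g=y-1$. Thus $\langle\chi e^{-\chi}\rangle\ge\kappa/(1+\kappa)^2$, which is Eq. (9).

The argument has two immediate extensions.

First, the wave function need not be Gaussian. It suffices that $-\ln\mathrm{Prob}(r_i^2>x)/x$ be non-decreasing in $x$, which holds for every density that is log-concave in $r_i^2$. Then $r_i^2$ is a non-decreasing function of an exponential variable $u_i$, with $r_i^2/u_i$ non-increasing. Condition (7) in the variables $r_i^2$ therefore implies the same condition in the $u_i$.

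Second, take one Gaussian dipole with $\chi/u$ *non-decreasing*. Then $\chi(\alpha u)\le\alpha\chi(u)$, which gives $F(\alpha y)\le F(y)^\alpha$. The crossing is reversed, and so

$$
v\ge V(a). \tag{13}
$$

This covers both prescriptions for Bjorken $x$ discussed in Ref. [5], namely $x\propto1/s$ and $x\propto1/(sr^2)$.

### C. Target fluctuations and small-$x$ evolution

In terms of $S$, condition (7) says that $S$ is non-increasing and that $S(\lambda u)\ge S(u)^\lambda$. It is clearly preserved by products, by rescaling of $u$, and by pointwise limits. It is also preserved by any average $\mathbb E$ over amplitudes, because Jensen's inequality gives

$$
\mathbb E\,S(\lambda u)\ge\mathbb E\,[S(u)^\lambda]\ge[\mathbb E\,S(u)]^\lambda . \tag{14}
$$

The following amplitudes are therefore admissible, with an arbitrary dependence of their parameters on $b$ and energy:

- The McLerran-Venugopalan form [17], $\chi\propto r^2\ln(e+1/r\Lambda_{QCD})$, and any increasing concave function of $r^2$ that vanishes at zero.
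- The saturated amplitude $N=T(b)(1-e^{-r^2Q_s^2/4})$ with $T\le1$, for which $S$ is an average of $1$ and a Gaussian.
- Any average of these over hot spots or over fluctuations of $Q_s$ in the target.
- The two-gluon dipole-dipole cross section multiplied by a profile, $\chi\propto T(b)\,r_<^2[1+\ln(r_>/r_<)]$.

The last example increases with both sizes and is homogeneous of degree one in their squares. There, Eq. (8) bounds single plus double diffraction. If Eq. (7) holds only for the projectile variables, as for $\chi\propto u_1u_2$, we average over the target first. By Eq. (14), the bound then still holds for $\sigma_{SD}$.

Admissibility is also preserved by the fixed coupling Balitsky-Kovchegov (BK) equation [18], applied separately at each $b$:

$$
\partial_YS(r)=\frac{\bar\alpha_s}{2\pi}\int d^2r_1\,\frac{r^2}{r_1^2r_2^2}\,[S(r_1)S(r_2)-S(r)],\qquad r_2=|\vec r-\vec r_1|. \tag{15}
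$$

We define its solution by imposing $r_{1,2}>\epsilon r$ and then letting $\epsilon\to0$. At finite $\epsilon$ the equation reads $\partial_YS=\Lambda[Q(S,S)-S]$, where $Q(S,S')(r)=\mathbb E[S(\xi_1r)S'(\xi_2r)]$. By scale invariance, neither the finite rate $\Lambda$ nor the distribution of $\xi_i=r_i/r$ depends on $r$. Substitution shows that the solution is the Wild sum [19]

$$
S_Y=e^{-\Lambda Y}\sum_{l\ge1}(1-e^{-\Lambda Y})^{l-1}S^{(l)},\qquad S^{(l)}=\frac1{l-1}\sum_{j=1}^{l-1}Q(S^{(j)},S^{(l-j)}), \tag{16}
$$

with $S^{(1)}=S_{Y=0}$. This is a form of the dipole cascade [4]. It involves only products, rescalings and averages. An admissible initial condition therefore stays admissible at every rapidity, for every $\epsilon$ and in the limit. **Equation (8) holds along the whole evolution.**

### D. Three-quark proton

The three separations in a baryon are correlated, so Sec. II B does not apply directly. We use the symmetric oscillator wave function. Writing transverse vectors as complex numbers, the scaled Jacobi coordinates form $\zeta\in\mathbb C^2$ with density $\pi^{-2}e^{-|\zeta|^2}$. The scaled squared separations are $u_j=|n_j\cdot\zeta|^2$, where $n_1,n_2,n_3$ are real unit vectors at $120^\circ$ to each other.

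In a Gaussian color field, each quark pair contributes one half of the dipole eikonal. We therefore take

$$
\chi=\sum_{j=1}^3\phi(u_j),\qquad \phi(u)=cu+\int d\nu(p)\,(1-e^{-pu}), \tag{17}
$$

where $c\ge0$ and $\nu$ is any positive measure on $p>0$ for which $\phi$ is finite. This includes the quadratic eikonal and all positive superpositions of GBW shapes. It also includes screened two-gluon exchange, $\phi\propto\int d^2q\,(1-e^{i\vec q\cdot\vec r})/(q^2+m_G^2)^2$, whose kernel is a positive superposition of Gaussians.

**Every amplitude of the form (17) satisfies**

$$
v\le V_{3q}(a)\equiv\frac{w^2}{(2-w)^2}-w^4,\qquad w=\sqrt{1-a}. \tag{18}
$$

Equality holds for $\phi=cu$, because then $\chi=\frac32c|\zeta|^2$ and $\langle S^t\rangle=(1+\frac32ct)^{-2}$.

To derive Eq. (18), set $Z(t)=\langle e^{-t\chi}\rangle$ for $t>0$. The function $\phi$ is a Bernstein function. Hence $e^{-t\phi(u)}=\mathbb E\,e^{-\tau u}$ for some random variable $\tau\ge0$ (Ref. [20], Theorems 1.4 and 3.7). With three independent copies $\tau_j$, the Gaussian integral gives

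$$
Z=\mathbb E\det G,\qquad G=\Big(1+\sum_j\tau_j\,n_jn_j^T\Big)^{-1}. \tag{19}
$$

The $2\times2$ matrix $G$ is positive. It decreases as a quadratic form when any $\tau_j$ increases. We proceed in three steps.

*(i) The derivative of $Z$.* Fix $\tau_2$ and $\tau_3$, and let $G_0$ be $G$ at $\tau_1=0$. The weight $\pi^{-2}e^{-|\zeta|^2-\tau_2u_2-\tau_3u_3}$ equals $\det G_0$ times a normalized Gaussian. In that Gaussian, $u_1$ is exponential with mean $m=n_1^TG_0n_1$. The mean of $e^{-t\phi(u_1)}$ is then $z=\mathbb E_1(1+\tau_1m)^{-1}$, where $\mathbb E_1$ averages over $\tau_1$.

Since $\phi$ is increasing and concave with $\phi(0)=0$, Eq. (9) applies to $t\phi(u_1)$. It gives

$$
\langle t\phi(u_1)\,e^{-t\chi}\rangle\ge\mathbb E_{2,3}\big[(z\det G_0)(1-z)\big]. \tag{20}
$$

The rank-one identities $\det G=\det G_0/(1+\tau_1m)$ and $n_1^TGn_1=m/(1+\tau_1m)$ imply

$$
z\det G_0=\mathbb E_1\det G,\qquad 1-z=\mathbb E_1\frac{\tau_1m}{1+\tau_1m}=\mathbb E_1[\tau_1n_1^TGn_1].
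$$

Both factors are non-increasing in $\tau_2$ and $\tau_3$. By Harris' inequality [21], two bounded non-increasing functions of independent variables have non-negative covariance. The right side of Eq. (20) is thus at least $Z\,\mathbb E[\tau_1n_1^TGn_1]$. We add the three pairs and use $\sum_j\tau_jn_j^TGn_j=2-\mathrm{Tr}\,G$ to obtain

$$
-tZ'(t)\ge Z\,(2-\mathbb E\,\mathrm{Tr}\,G). \tag{21}
$$

*(ii) The trace.* The determinant of a $2\times2$ matrix is a quadratic form in its entries. For a random matrix $X$ and an independent copy $X'$, this gives

$$
\mathbb E\det X-\det\mathbb EX=\tfrac12\,\mathbb E\det(X-X'). \tag{22}
$$

Let $G^{(j)}$ be the average of $G$ at fixed $\tau_1,\dots,\tau_j$, so that $G^{(0)}=\mathbb EG$ and $G^{(3)}=G$. Apply Eq. (22) to $X=G^{(j)}$ as a function of $\tau_j$, with the earlier variables fixed. Since $X$ is monotone in $\tau_j$, the difference $X-X'$ is positive or negative semidefinite. In either case its determinant is non-negative.

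It follows that $\mathbb E\det G^{(j)}\ge\mathbb E\det G^{(j-1)}$, and so $Z\ge\det\mathbb EG$. The symmetric matrix $\mathbb EG$ is invariant under rotation by $120^\circ$, so it is a multiple of the identity. Therefore

$$
\mathbb E\,\mathrm{Tr}\,G=2\sqrt{\det\mathbb EG}\le2\sqrt Z. \tag{23}
$$

*(iii) Integration.* Put $R=Z^{-1/2}$. Equations (21) and (23) give $tR'\ge R-1$, so $(R-1)/t$ is non-decreasing. In particular $R(2)\ge2R(1)-1$. Since $Z(1)=w^2$, this says $Z(2)\le w^2/(2-w)^2$. As $v=Z(2)-Z(1)^2$, Eq. (18) follows.

To compare Eqs. (6) and (18), factorize them as

$$
V=\frac{w^2(1-w^2)^2}{2-w^2},\qquad V_{3q}=\frac{w^2(1-w)^2(1+2w-w^2)}{(2-w)^2}.
$$

Since $2\le2+w-w^2\le9/4$, their ratio obeys

$$
\frac12\le\frac{V_{3q}}{V}=1-\frac{2}{(2+w-w^2)^2}\le\frac{49}{81}. \tag{24}
$$

## III. Results and Discussion

### A. Total and elastic cross sections

Let $A=\sigma_{tot}/2$. Then $a\,d^2b/A$ is a probability measure, and the mean of $a$ under it is $\bar a=2\sigma_{el}/\sigma_{tot}$. The function

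$$
\frac{V(a)}{a}=2-a-\frac{2}{1+a}
$$

is concave. Equation (8) and Jensen's inequality give

$$
\sigma_D\le\int d^2b\;a\,\frac{V(a)}{a}\le A\,\frac{V(\bar a)}{\bar a}=U, \tag{25}
$$

which proves Eq. (3).

No smaller function of $\sigma_{tot}$ and $\sigma_{el}$ can replace $U$, because the Eikonal model with a uniform gray disc attains it. When two identical hadrons are both resolved, the symmetric eikonal $\chi\propto\min(u_1,u_2)$ on a disc attains it as well.

The maximum of $V/a$ lies at $a=\sqrt2-1$. At every energy, therefore,

$$
\frac{\sigma_D}{\sigma_{tot}}\le\frac{3-2\sqrt2}{2}\simeq8.6\%. \tag{26}
$$

The corresponding constant from Eq. (2) is 50%.

For the three-quark proton, Eqs. (18), (24) and (25) give

$$
\sigma_{SD}\le\tfrac{49}{81}\,U. \tag{27}
$$

The constant is the best possible, since a gray disc with $\phi=cu$ and $a=3/4$ attains it.

### B. The forward slope

A lower bound needs more information than $\sigma_{tot}$ and $\sigma_{el}$. A black core with a very dilute, very wide halo can reproduce both while producing almost no diffraction. The measured slope excludes such a halo. We use it in the manner of MacDowell and Martin [22], who bounded $\sigma_{el}$.

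For the Eikonal model, and whenever Eq. (13) holds,

$$
\sigma_{el}+\sigma_{SD}\ge2\int d^2b\,\frac{a^2}{1+a}. \tag{28}
$$

For any $q$, the inequality $(1+a)^{-1}+q^2(1+a)\ge2q$ can be rearranged as

$$
\frac{a^2}{1+a}\ge(1-q^2)\,a-(1-q)^2. \tag{29}
$$

Define $\mu=4\pi B_{el}/\sigma_{tot}$, so that $\int d^2b\,\pi b^2a=\mu A^2$. Because $a\le1$, this moment is smallest for a black disc, and so $\mu\ge1/2$. Choose

$$
\delta=\frac{4}{3(2\mu+1)}\le\frac23,\qquad q(b)=\min\Big\{1,\ \sqrt{(1-\delta)^2+\delta^2\pi b^2/A}\Big\}.
$$

Then $1-q^2\ge2\delta-\delta^2-\delta^2\pi b^2/A$ at every $b$. The two terms of Eq. (29) give

$$
\int d^2b\,(1-q^2)\,a\ge A(2\delta-\delta^2-\mu\delta^2),
$$

$$
\int d^2b\,(1-q)^2=\frac{2A}{\delta^2}\int_{1-\delta}^1dq\,q(1-q)^2=A\Big(\frac{2\delta}{3}-\frac{\delta^2}{2}\Big).
$$

Their difference is $A[4\delta/3-(\mu+\tfrac12)\delta^2]=2A\delta/3$. Hence

$$
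\sigma_{el}+\sigma_{SD}\ge\frac{4A\delta}{3}=\frac{8\,\sigma_{tot}^2}{9(\sigma_{tot}+8\pi B_{el})}, \tag{30}
$$

which proves Eq. (4).

The Eikonal model with the profile $a=1/q-1$ attains Eq. (30). This profile satisfies $a<1$ when $\mu>5/6$, which is the case at the LHC. For a three-quark proton with a quadratic eikonal we have $v=V_{3q}\ge V/2$, so the same argument gives $\sigma_{SD}\ge L/2$.

### C. Low mass diffraction

For a quadratic eikonal with any profile and any energy dependence, we have shown that

$$
L\le\sigma_{SD}\le U\quad\text{(quark-diquark)},\qquad \tfrac12L\le\sigma_{SD}\le\tfrac{49}{81}U\quad\text{(three quarks)}. \tag{31}
$$

The upper limits hold throughout the classes (7) and (17), respectively. Table I lists the values obtained by substituting the TOTEM central values [23–25]. Experimental errors are not propagated.

**Table I.** Inputs and bounds. Cross sections are in mb and $B_{el}$ is in GeV$^{-2}$.

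| $\sqrt s$ (TeV) | $\sigma_{tot}$ | $\sigma_{el}$ | $B_{el}$ | Pumplin $P$ | $U$ | $\frac{49}{81}U$ | $L$ | $L/2$ |
|---|---|---|---|---|---|---|---|---|
| 7 | 98.6 | 25.4 | 19.9 | 23.9 | 8.1 | 4.9 | 4.1 | 2.0 |
| 8 | 101.7 | 27.1 | 19.9 | 23.8 | 8.3 | 5.0 | 3.9 | 2.0 |
| 13 | 110.6 | 31.0 | 20.36 | 24.3 | 8.7 | 5.3 | 4.1 | 2.0 |

When Eq. (7) holds jointly for both protons, $U$ replaces $P$, a gain of a factor 2.8–2.9. When it is assumed for one proton only, the fair comparison is with $P/2$. The gain is then a factor 1.4–1.5 for a quark-diquark proton and 2.3–2.4 for three quarks.

The lower bound tests the Eikonal model without a fit. At 7 TeV, TOTEM limits the cross section for diffractive masses below 3.4 GeV to 6.31 mb at 95% confidence level [26]. A quark-diquark Eikonal model that reproduces the first row of Table I through Eq. (1) gives at least $2L\simeq8.1$ mb for the two sides together. If the valence excitations lie below 3.4 GeV, no change of profile, hadron radius or saturation scale can remove this excess. For three quarks, the lower limit on the two-sided sum is 4.1 mb, which the measurement allows.

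We regard the excess as a tension rather than an exclusion. The quoted $B_{el}$ is fitted over a finite range of $t$, and $L$ falls by about 1 mb for each GeV$^{-2}$ added to it. Note also that Ref. [5] adds a constant to the slope and obtains $\sigma_{el}$ from an exponential approximation. Here all observables come from the same amplitude.

## IV. Summary

The Eikonal model of Ref. [5] is extremal. At a given elastic amplitude, it produces the most diffraction among all dipole models that satisfy Eq. (7). This class is closed under target averaging and under fixed coupling BK evolution at each impact parameter. Within it, the Pumplin bound is replaced by the sharp inequality (3), which is stronger by at least a factor of two. The three-quark proton obeys the stronger inequalities (18) and (27). For a quadratic eikonal, the forward slope also supplies a lower bound, and the profile-dependent prediction for $\sigma_{SD}$ becomes an interval fixed by three measured numbers.

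These bounds use more structure than Pumplin's, and they do not provide a new fit to $\sigma_{tot}(s)$. They do not cover high mass diffraction, orientation-dependent amplitudes, or evolution with running coupling or full impact parameter dependence. Equation (3) also does not cover parametrizations whose anomalous dimension exceeds one, such as the b-CGC form at very small $r$. A measured valence diffractive cross section above $U$ would rule out all admissible models at once.
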